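\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title{Integral lattices and representable matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of Hibi and Watanabe of deciding which finite posets carry a homogeneous algebra with straightening laws that is a domain. We solve it for face lattices of simplicial complexes with no dominating vertex: over an infinite field $k$, such a domain exists exactly when the complex is a $k$-representable matroid. Hence the answer depends on the field, and an algorithm for the problem over $\mathbb Q$ would solve Hilbert's tenth problem over $\mathbb Q$. We also solve the problem for triangulated manifolds and for complemented modular lattices.
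\end{abstract}

\section{Introduction}

Let $P$ be a finite poset and $k$ a field. A homogeneous algebra with straightening laws (ASL) on $P$ is a graded $k$-algebra with a special Gr\"obner degeneration to the Stanley--Reisner ring of $P$, see \cite{DEP} and Definition~\ref{def:asl}. The coordinate rings of Grassmannians are the basic examples. The poset $P$ is called \emph{integral} over $k$ if some ASL on $P$ is a domain. The problem of finding the integral posets goes back to Hibi and Watanabe \cite{HW,Hibi}.

Let $\Delta$ be a finite simplicial complex. Its \emph{face lattice} $L(\Delta)$ consists of all faces, including $\varnothing$, and a new greatest element. A vertex is \emph{dominating} if it is adjacent to every other vertex. We identify a loopless matroid with its complex of independent sets.

Our main results are the next three theorems. The first two are obtained from Propositions~\ref{prop:matroid}, \ref{prop:rep} and~\ref{prop:construction}.

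\begin{theorem}\label{thm:main}
Let $k$ be an infinite field and $\Delta$ a simplicial complex with no dominating vertex. Then $L(\Delta)$ is integral over $k$ if and only if $\Delta$ is a matroid representable over $k$.
\end{theorem}

\begin{theorem}\label{thm:general}
Let $\Delta$ be any simplicial complex. If $L(\Delta)$ is integral over some field, then $\Delta$ is a matroid. If $k$ is infinite and $\Delta$ arises from a $k$-representable matroid by relaxing any set of circuit-hyperplanes, then $L(\Delta)$ is integral over $k$.
\end{theorem}

Adding parallel elements to a matroid removes its dominating vertices and does not affect representability. So the problem of Hibi and Watanabe contains the representability problem for matroids. In particular, it has no answer that is independent of the field.

\begin{theorem}\label{thm:fields}
The following hold already for Cohen--Macaulay lattices of rank four.
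\begin{enumerate}
\item For every prime $p$ there is a lattice that is integral over an infinite field $k$ if and only if $k$ has characteristic $p$.
\item There is a lattice integral over $\mathbb C$ but not over $\mathbb R$, and one integral over $\mathbb R$ but not over $\mathbb Q$.
\item If integrality over $\mathbb Q$ is decidable, then so is the solvability of polynomial equations over $\mathbb Q$.
\item There are infinitely many lattices that are integral over no field, although all their proper intervals are integral over every infinite field.
\end{enumerate}
\end{theorem}

Hibi and Watanabe \cite{HW} treated Gorenstein ASL domains of dimension three, and Hibi \cite{Hibi} proved that distributive lattices are integral over every field. A general necessary condition comes from Kalkbrener and Sturmfels \cite{KS}: initial complexes of prime ideals are pure and strongly connected. Integral posets need not be Cohen--Macaulay \cite{Terai}.

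For lattices, Hibi conjectured that integral implies Cohen--Macaulay, and that modular implies integral. Since matroids are Cohen--Macaulay, Theorem~\ref{thm:general} confirms the first conjecture for face lattices. We do not prove it in general. To our knowledge a counterexample to the second has been announced by Hibi and Seyed Fakhari. Theorem~\ref{thm:modular} below determines exactly which complemented modular lattices are integral.

Our construction of domains is related to the algebras generated by reciprocals of linear forms \cite{OT,PS} and to closures of linear spaces in $(\mathbb P^1)^m$ \cite{AB}. For the converse we recover a configuration of rational functions from an arbitrary ASL domain. We then pass to their differentials, as Ingleton \cite{Ingleton} did for algebraic matroids in characteristic zero.

\medskip

The sections are arranged as follows. In \S\ref{sec:prelim} we fix notation. In \S\ref{sec:atoms} we attach a rational function to each atom and show that integral face lattices come from matroids. In \S\ref{sec:rep} we extract a representation, and in \S\ref{sec:construction} we build domains from representations. The applications are in \S\ref{sec:applications}.

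\section{Preliminary notions}\label{sec:prelim}

In this section we collect what we need about straightening laws. We refer to \cite{BV,DEP} for more on this topic, and to \cite{Oxley} for matroids. Throughout, $P$ is a finite meet-semilattice with least element $0$.

\begin{definition}\label{def:asl}
Let $R$ be a graded $k$-algebra generated by elements $x_a$ of degree one, for $a\in P$. A \emph{standard monomial} is a product $x_{a_1}\cdots x_{a_d}$ with $a_1\le\dots\le a_d$. We call $R$ an \emph{ASL on $P$} if the standard monomials are linearly independent and
\begin{equation}\label{eq:straight}
x_ax_b\in\sum_{c\le a\wedge b}x_cR_1\qquad\text{for all }a,b\in P.
\end{equation}
\end{definition}

Condition \eqref{eq:straight} is automatic for comparable $a,b$. Applying it to two incomparable factors of a monomial yields smaller monomials in the reverse lexicographic order given by a linear extension of $P$. Hence the standard monomials form a basis of $R$. Each rewriting step preserves the property of having a factor in a given order ideal. So Definition~\ref{def:asl} agrees with the usual one, and we have two standard facts.
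\begin{itemize}
\item[(F1)] For an order ideal $J\subset P$, the ideal $\langle x_a:a\in J\rangle$ is spanned by the standard monomials whose least factor is in $J$.
\item[(F2)] Let $I_a=\langle x_b:b\not\ge a\rangle$. The standard monomials in the $x_b$ with $b\ge a$ form a basis of $R/I_a$. In particular, $x_a$ is a nonzerodivisor on $R/I_a$, and $x_0$ is one on $R$.
\end{itemize}

Let $t$ be an indeterminate, and write $N(t)=N\otimes_k k(t)$ for a $k$-vector space $N$. We will use the next observation twice.

\begin{lemma}\label{lem:fiber}
Let $A$ be a $k$-algebra that is a domain, and let $u\in A$. Then $A(t)/\langle t-u\rangle$ is zero or a domain.
\end{lemma}

\begin{proof}
It is a localization of $A[t]/\langle t-u\rangle\cong A$.
\end{proof}

A simplicial complex $\Delta$ is a meet-semilattice under inclusion. The following lemma lets us work with $\Delta$ in place of $L(\Delta)$.

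\begin{lemma}\label{lem:top}
Let $L$ be obtained from $P$ by adding a greatest element. If $P$ is integral over $k$, then so is $L$. If $L$ is integral over $k$, then $P$ is integral over $k(t)$.
\end{lemma}

\begin{proof}
For the first claim, adjoin a variable to an ASL domain on $P$.

Now let $R$ be an ASL domain on $L$, and let $z$ be the generator indexed by the greatest element. The standard monomials involving neither $x_0$ nor $z$ form a basis of $R$ over $k[x_0,z]$. Hence the standard monomials on $P$ form a $k(t)$-basis of $R'=R(t)/\langle z-tx_0\rangle$. Condition \eqref{eq:straight} passes to $R'$, so $R'$ is an ASL on $P$. By (F2) it embeds in $R'[x_0^{-1}]$. This ring is a domain by Lemma~\ref{lem:fiber}, applied to $A=R[x_0^{-1}]$ and $u=z/x_0$.
\end{proof}

\section{Rational functions attached to atoms}\label{sec:atoms}

In this section $R$ is an ASL domain on $P$ over an arbitrary field $k$. We first study products of certain rational functions, and then specialize to simplicial complexes.

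\begin{definition}
For $a\in P$ let $\at(a)$ be the set of atoms $i\le a$, and put $v_a=x_a/x_0$. For an atom $i$ we write $f_i=v_i$. For a set $T$ of atoms we define
\[
V_T=\Span_k\{v_a:\at(a)\subseteq T\},\qquad V=\Span_k\{v_a:a\in P\}.
\]
\end{definition}

Thus an element $v\in V$ lies in $V_T$ if and only if $x_0v\in I_j$ for every atom $j\notin T$. We abbreviate $T\cup\{i\}$ to $T\cup i$.

\begin{lemma}\label{lem:poles}
Let $i$ be an atom not in $T$.
\begin{enumerate}
\item We have $f_iV_T\subseteq V_{T\cup i}$.
\item If $v\in V_{T\cup i}$ and $f_iv\in V$, then $v\in V_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $j$ is an atom and $b\not\ge j$, then $b\wedge j=0$. So \eqref{eq:straight} gives
\begin{equation}\label{eq:colon}
x_jI_j\subseteq x_0R.
\end{equation}
Let $v\in V_T$ and $y=x_0v$. Since $y\in I_i$, we have $x_iy=x_0\ell$ with $\ell\in R_1$, that is, $f_iv=\ell/x_0$. Let $j\notin T\cup i$ be an atom. Both $x_i$ and $y$ lie in $I_j$, so
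\[
x_0x_j^2\ell=(x_jx_i)(x_jy)\in x_0^2R.
\]
Hence $x_j^2\ell\in x_0R\subseteq I_j$, and $\ell\in I_j$ by (F2). This proves the first claim.

For the second, note that $x_i(x_0v)=x_0(x_0f_iv)\in x_0R\subseteq I_i$. By (F2) we get $x_0v\in I_i$.
\end{proof}

The next lemma is where the domain property enters.

\begin{lemma}\label{lem:twins}
Let $i\ne j$ be atoms with $V_{\{i,j\}}=\Span\{1,f_i,f_j\}$. Let $T$ be a set of atoms containing neither $i$ nor $j$, and suppose that no $a\in P$ satisfies $\{i,j\}\subseteq\at(a)\subseteq T\cup\{i,j\}$. Then there is $c\in k$ with
\[
(f_i-c)\,V_{T\cup j}=V_{T\cup i}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:poles} the product $f_if_j$ lies in $\Span\{1,f_i,f_j\}$. So $(f_i-c)(f_j-b)=e$ for some $b,c,e\in k$. Neither factor is zero and $R$ is a domain, hence $e\ne0$. Put $g=f_i-c$, so that $g^{-1}=(f_j-b)/e$.

Let $w\in V_{T\cup j}$. Then $gw\in V_{T\cup\{i,j\}}$, and by hypothesis this space equals $V_{T\cup i}+V_{T\cup j}$. Write $gw=u+u'$ with $u\in V_{T\cup i}$ and $u'\in V_{T\cup j}$. By Lemma~\ref{lem:poles}(1) we have $g^{-1}u\in V$. Hence $g^{-1}u'=w-g^{-1}u\in V$, and so $f_ju'\in V$. Lemma~\ref{lem:poles}(2) gives $u'\in V_T$.

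This shows $gV_{T\cup j}\subseteq V_{T\cup i}$. Exchanging $i$ and $j$ gives $g^{-1}V_{T\cup i}\subseteq V_{T\cup j}$.
\end{proof}

Now let $P=\Delta$ be a simplicial complex. Its atoms are the vertices, and $\dim V_T$ is the number of faces contained in $T$. We write $\lk(U)$ for the link of a face $U$.

\begin{corollary}\label{cor:twins}
In an integral simplicial complex, non-adjacent vertices have the same link.
\end{corollary}

\begin{proof}
Let $\{i,j\}\notin\Delta$. Lemma~\ref{lem:twins} applies to every set $T$ of vertices avoiding $i$ and $j$, and gives $\dim V_{T\cup i}=\dim V_{T\cup j}$. Subtracting $\dim V_T$, we see that $T$ contains equally many faces of $\lk(i)$ and of $\lk(j)$. Induction on $|T|$ shows that $T\in\lk(i)$ if and only if $T\in\lk(j)$.
\end{proof}

We obtain the same conclusion in every link by passing to the generic fiber of $f_i$.

\begin{lemma}\label{lem:link}
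If $\Delta$ is integral over $k$ and $i$ is a vertex, then $\lk(i)$ is integral over $k(t)$.
\end{lemma}

\begin{proof}
By \eqref{eq:colon}, multiplication by $f_i$ is a degree-preserving $R$-linear map $\varphi:I_i\to R$. Hence
\[
J=\{\varphi(y)-ty:\ y\in I_i(t)\}
\]
is a homogeneous ideal of $R(t)$. Let $R'=R(t)/J$, and for $S\in\lk(i)$ let $y_S\in R'$ be the image of $x_{S\cup i}$. We show that $R'$ is an ASL domain on $\lk(i)$ with these generators.

By (F1) we have $R=I_i\oplus N$, where $N$ is spanned by the standard monomials in the $x_{S\cup i}$. Let $\pi:R\to I_i$ be the projection. On each graded piece of $I_i$ the map $\pi\varphi$ is a matrix over $k$, so $\pi\varphi-t$ is invertible on $I_i(t)$. Therefore $R(t)=J\oplus N(t)$. This says that the standard monomials in the $y_S$ form a basis of $R'$.

Next let $U$ be a face with $i\notin U$, and put $W=x_0V_U\subseteq I_i$. By Lemma~\ref{lem:poles},
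\[
\varphi(W)\subseteq W\oplus\Span\{x_{S\cup i}:\ S\subseteq U,\ S\in\lk(i)\}.
\]
So $\pi\varphi-t$ is an automorphism of $W(t)$, and $x_U=(\pi\varphi-t)(y)$ for some $y\in W(t)$. Modulo $J$ we get $x_U\equiv-(1-\pi)\varphi(y)$. Thus the image of $x_U$ is a linear combination of the $y_S$ with $S\subseteq U$. Substituting this into \eqref{eq:straight} for the faces $S\cup i$ and $T\cup i$, we find
\[
y_Sy_T\in\sum_{C\subseteq S\cap T}y_CR'_1 .
\]
Hence $R'$ is an ASL on $\lk(i)$.

Finally, $\varphi(x_0)=x_i$, so $y_\varnothing=tx_0$ in $R'$. By (F2) the ring $R'$ embeds in $R'[x_0^{-1}]$. Since $x_0\in I_i$, inverting $x_0$ turns $J$ into $\langle f_i-t\rangle$. So $R'[x_0^{-1}]$ is a domain by Lemma~\ref{lem:fiber}.
\end{proof}

\begin{proposition}\label{prop:matroid}
If $\Delta$ or $L(\Delta)$ is integral over some field, then $\Delta$ is a matroid.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:top} and~\ref{lem:link}, the link of every face is integral over some field. By \cite[Theorem~39.1]{Schrijver}, it suffices to check the augmentation axiom for faces $S,T$ with $|S\setminus T|=1$ and $|T\setminus S|=2$.

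Write $S\setminus T=\{i\}$ and $T\setminus S=\{j,l\}$. In $\lk(S\cap T)$ we have the vertex $i$ and the edge $\{j,l\}$. If $i$ is not adjacent to $j$ there, then it is adjacent to $l$ by Corollary~\ref{cor:twins}. So $S\cup j$ or $S\cup l$ is a face.
\end{proof}

\begin{example}
Let $\Delta$ be a path with three edges. The lattice $L(\Delta)$ is shellable and has nine elements. It is integral over no field, since the two endpoints are non-adjacent and have different links.
\end{example}

\section{Representations from straightening laws}\label{sec:rep}

In this section $R$ is an ASL domain on a simplicial complex $\Delta$ with no dominating vertex. For a set $T$ of vertices put $f_T=\prod_{i\in T}f_i$. By Lemma~\ref{lem:poles} we have $f_T\in V_T$. We first show that these products span $V$.

\begin{lemma}\label{lem:basis}
For every set $T$ of vertices, the products $f_S$ with $S\in\Delta$ and $S\subseteq T$ form a basis of $V_T$.
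\end{lemma}

\begin{proof}
Let $S\cup i\in\Delta$ with $i\notin S$. We claim that $v_{S\cup i}$ has a nonzero coefficient in $f_iv_S$. Let $\varphi:I_i\to R$ be multiplication by $f_i$, as before. Since $f_iv_S\in V_{S\cup i}$, there are $\alpha,\beta\in k$ with
\[
\varphi(x_S)\equiv\alpha x_S+\beta x_{S\cup i}\pmod{I_S}.
\]
Suppose that $\beta=0$. For $y\in I_i$ we have $x_S\varphi(y)=y\varphi(x_S)\equiv\alpha x_Sy$. By (F2),
\begin{equation}\label{eq:constant}
\varphi(y)\equiv\alpha y\pmod{I_S}\qquad\text{for all }y\in I_i.
\end{equation}

Choose a vertex $j\neq i$ that is not adjacent to $i$. Then $j\notin S$. By Lemma~\ref{lem:twins} we have $v_{S\cup i}=(f_i-c)w$ for some $c\in k$ and $w\in V_{S\cup j}$. The element $y=x_0w$ is a linear combination of generators $x_U$ with $i\notin U$. So \eqref{eq:constant} gives
\[
x_{S\cup i}=\varphi(y)-cy\equiv(\alpha-c)y\pmod{I_S}.
\]
This contradicts the linear independence of the $x_U$ with $U\supseteq S$ in $R/I_S$, and the claim follows.

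If $U\subsetneq S$, then $f_iv_U\in V_{U\cup i}$ does not involve $v_{S\cup i}$. By induction on $|S|$, each $f_S$ with $S\in\Delta$ is therefore a nonzero multiple of $v_S$ plus a combination of the $v_U$ with $U\subsetneq S$. The lemma follows from this triangularity.
\end{proof}

\begin{proposition}\label{prop:rep}
Let $\Delta$ have no dominating vertex. If $\Delta$ or $L(\Delta)$ is integral over $k$, then $\Delta$ is a matroid representable over a purely transcendental extension of $k$. If $k$ is infinite, it is representable over $k$.
\end{proposition}

\begin{proof}
For the first claim we may assume, by Lemma~\ref{lem:top}, that $R$ is an ASL domain on $\Delta$. Let $K$ be the field generated by $V$ over $k$. By Lemma~\ref{lem:basis} it is generated by the $f_i$. We show that the differentials $df_i\in\Omega_{K/k}$ represent $\Delta$ over $K$.

Let $T$ be a minimal non-face and $j\in T$. Since $f_T\in V_T$, Lemma~\ref{lem:basis} gives $f_T=\sum_{S\subsetneq T}a_Sf_S$ with $a_S\in k$. We rewrite this as
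\[
f_j\Big(f_{T\setminus j}-\sum_{j\in S\subsetneq T}a_Sf_{S\setminus j}\Big)=\sum_{S\subseteq T\setminus j}a_Sf_S .
\]
The bracket is nonzero by Lemma~\ref{lem:basis}, because $T\setminus j$ is a face. Hence
\begin{equation}\label{eq:rational}
f_j\in k(f_i:\ i\in T\setminus j).
\end{equation}
So the differentials indexed by any non-face are linearly dependent.

Let $B$ be a facet. For a vertex $j\notin B$, the set $B\cup j$ contains a minimal non-face, and this non-face contains $j$. By \eqref{eq:rational} we get $K=k(f_i:i\in B)$. On the other hand, choose a maximal chain $\varnothing\subsetneq S_1\subsetneq\dots\subsetneq S_{|B|}=B$. All monomials in $x_0,x_{S_1},\dots,x_B$ are standard, so $K$ has transcendence degree at least $|B|$. Hence $K$ is the rational function field in the $f_i$ with $i\in B$. Their differentials form a basis of $\Omega_{K/k}$, in every characteristic. This proves the first claim.

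A representing matrix has entries that are rational functions over $k$ in finitely many variables. If $k$ is infinite, we evaluate it at a $k$-point where all entries are defined and no nonzero minor vanishes.
\end{proof}

\section{Straightening laws from representations}\label{sec:construction}

In this section we construct ASL domains from hyperplane arrangements. Recall that a \emph{circuit-hyperplane} of a matroid of rank $r$ is a circuit with $r$ elements that is also a flat. \emph{Relaxing} it means adding it to the complex as a new facet.

\begin{proposition}\label{prop:construction}
Let $k$ be infinite and let $M$ be a loopless matroid representable over $k$. Let $\mathcal H$ be a set of circuit-hyperplanes of $M$, possibly empty, and put $\Delta=M\cup\mathcal H$. Then there is an ASL on $\Delta$ that is a subalgebra of a rational function field over $k$. In particular, $\Delta$ and $L(\Delta)$ are integral over $k$.
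\end{proposition}

\begin{proof}
Let $r$ be the rank of $M$, and represent $M$ by linear forms $\ell_i$ on $k^r$. Every circuit $C$ gives a relation $\sum_{i\in C}a_i\ell_i=0$ with all $a_i\ne0$. As $k$ is infinite, there are constants $t_i$ such that $\sum_{i\in C}a_it_i\ne0$ for all circuits $C$. Put $\lambda_i=\ell_i+t_i$. After rescaling each relation we have
\begin{equation}\label{eq:circuit}
\sum_{i\in C}a_i\lambda_i=1 .
\end{equation}
Define $f_i=1/\lambda_i$ and $f_T=\prod_{i\in T}f_i$. For each $H\in\mathcal H$ fix an element $j(H)\notin H$. We set
\[
v_S=f_S\quad(S\in M),\qquad v_H=\lambda_{j(H)}f_H\quad(H\in\mathcal H),
\]
and let $V$ be the span of these functions. With a new variable $h$, let $R$ be generated by the elements $x_S=hv_S$ for $S\in\Delta$, and graded by the power of $h$.

\smallskip
\emph{Straightening laws.} We must show that for all $S,T\in\Delta$,
\begin{equation}\label{eq:star}
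v_Sv_T\in\sum_{U\subseteq S\cap T}v_UV .
\end{equation}
This is clear when $S$ and $T$ are comparable. If a set $T$ contains a circuit $C$, then \eqref{eq:circuit} gives $f_T=\sum_{i\in C}a_if_{T\setminus i}$. By induction $f_T\in V$ for every set $T$. Since $f_Sf_T=f_{S\cap T}f_{S\cup T}$, we obtain \eqref{eq:star} for $S,T\in M$.

Let $H\in\mathcal H$ and $j\notin H$. By \eqref{eq:circuit}, the $\lambda_i$ with $i\in H\cup j$ span all affine-linear functions. Expanding $\lambda_{j(H)}$ in them gives
\begin{equation}\label{eq:change}
v_H=c\,\lambda_jf_H+w,\qquad c\in k,\quad w\in\Span\{f_{H\setminus i}:i\in H\}.
\end{equation}
Suppose that $T\in M$ is not contained in $H$, and take $j\in T\setminus H$. Then
\[
\lambda_jf_Hf_T=f_{H\cap T}\,f_{(H\cup T)\setminus j},
\]
and $wf_T$ is covered by the previous case. So \eqref{eq:star} holds for $H$ and every $T\in M$.

Let $H'\in\mathcal H$ be different from $H$. Take $j\in H'\setminus H$ and $j'\in H\setminus H'$, and write $v_{H'}=c'\lambda_{j'}f_{H'}+w'$ as in \eqref{eq:change}. Then
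\[
v_Hv_{H'}=cc'\,f_{H\cap H'}\,f_{(H\cup H')\setminus\{j,j'\}}+wv_{H'}+v_Hw'-ww' .
\]
By the previous cases every term lies in $\sum_{U\subseteq H\cap H'}v_UV$.

\smallskip
\emph{Linear independence.} Write $f^a=\prod_if_i^{a_i}$ for a vector $a$ of nonnegative integers. After division by $h^d$, a standard monomial of degree $d$ has one of the forms
\[
f^a\ \text{ with }\supp a\in M,\qquad
v_H^{\,e}f^a\ \text{ with }H\in\mathcal H,\ e\ge1,\ \supp a\subsetneq H.
\]
Different standard monomials of degree $d$ give different data $a$ or $(H,e,a)$.

Consider first a nontrivial linear relation among functions of the first form. Choose an exponent $a$ that is componentwise maximal among those occurring, and let $S=\supp a$. Complete $\lambda_S=(\lambda_i)_{i\in S}$ to affine coordinates $(\lambda_S,z)$ on $k^r$.

For $j\notin S$, the function $\lambda_j$ is not identically zero on $\{\lambda_S=0\}$. This is clear if $S\cup j$ is independent, and follows from \eqref{eq:circuit} otherwise. So $f_j$ is a power series in $\lambda_S$ over $k(z)$, and each $f^b$ is a Laurent series in $\lambda_S$. Its coefficient at $\prod_{i\in S}\lambda_i^{-a_i}$ vanishes unless $b\ge a$, and it equals $1$ for $b=a$. By the maximality of $a$, this contradicts the relation.

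Now consider a relation in which a function of the second form occurs, for some $H$. The function field of $k^r$ is $F(\zeta)$, where $F=k(\lambda_i:i\in H)$ and $\zeta=\lambda_{j(H)}$ is transcendental over $F$. The $\zeta$-degree of $f_i$ is $0$ for $i\in H$ and $-1$ otherwise. So $v_H$ has degree $1$, while $v_{H'}$ has degree at most $1-|H'\setminus H|\le0$ for $H'\ne H$.

Let $e$ be the largest exponent of $v_H$ in the relation. The terms $v_H^{\,e}f^a$ lie in $\zeta^eF$, and all other terms have smaller degree. Hence the former sum to zero. Dividing by $v_H^{\,e}$ gives a nontrivial relation of the first kind, which is impossible.
\end{proof}

Theorem~\ref{thm:main} follows from Propositions~\ref{prop:rep} and~\ref{prop:construction}. Theorem~\ref{thm:general} follows from Propositions~\ref{prop:matroid} and~\ref{prop:construction}.

\begin{example}\label{ex:pappus}
The non-Pappus matroid is representable over no field. It is a relaxation of the Pappus matroid, which is representable over every infinite field \cite{Oxley}. So its face lattice is integral over every infinite field. Hence the hypothesis on dominating vertices in Theorem~\ref{thm:main} cannot be dropped. We do not know exactly which non-representable matroids with dominating vertices have an integral face lattice.
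\end{example}

\section{Applications}\label{sec:applications}

In this section we prove Theorem~\ref{thm:fields} and classify the integral members of two further families of lattices.

For a loopless matroid $M$, let $M^{(2)}$ be obtained by replacing each element with two parallel elements, and put $L_M=L(M^{(2)})$. Parallel elements are non-adjacent, so $M^{(2)}$ has no dominating vertex. It is representable over the same fields as $M$. By Theorem~\ref{thm:main}, for every infinite field $k$,
\begin{equation}\label{eq:equiv}
L_M\text{ is integral over }k\iff M\text{ is representable over }k .
\end{equation}
The lattice $L_M$ is Cohen--Macaulay, since matroid complexes are shellable \cite{Bjorner}. It has rank four when $M$ has rank three.

\begin{proof}[Proof of Theorem~\ref{thm:fields}]
We apply \eqref{eq:equiv} to matroids of rank three.

(1) The projective plane over $\mathbb F_p$ is representable exactly over the fields of characteristic $p$ \cite{Oxley}.

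(2) The affine plane over $\mathbb F_3$ is representable over $\mathbb C$ but not over $\mathbb R$ \cite{Oxley}. Perles's configuration of nine points is representable over $\mathbb R$ but not over $\mathbb Q$ \cite[\S5.5]{Grunbaum}.

(3) By \cite{Sturmfels}, an algorithm deciding whether a matroid of rank three is representable over $\mathbb Q$ yields one deciding the solvability of polynomial equations over $\mathbb Q$. The lattice $L_M$ is computable from $M$.

(4) Add any number of points in general position to the non-Pappus matroid, and call the result $M$. By Proposition~\ref{prop:rep}, the lattice $L_M$ is integral over no field. Each proper interval is a Boolean lattice or the face lattice of a matroid of rank at most two. These are integral over every infinite field by Proposition~\ref{prop:construction}.
\end{proof}

\begin{example}
For the Fano plane $M$, the lattice $L_M$ has $1+14+84+224+1=324$ elements. It is integral over an infinite field exactly when the characteristic is two.
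\end{example}

\begin{corollary}
Let $k$ be infinite and let $\Delta$ be a triangulation of a closed manifold. Then $L(\Delta)$ is integral over $k$ if and only if $\Delta$ is a join of boundaries of simplices.
\end{corollary}

\begin{proof}
A join of boundaries of simplices is a direct sum of circuits. It is representable, so Proposition~\ref{prop:construction} applies.

Conversely, if $L(\Delta)$ is integral, then $\Delta$ is a matroid by Proposition~\ref{prop:matroid}. Each face of codimension one lies in exactly two facets, so all cocircuits have two elements. Thus the dual matroid is a direct sum of uniform matroids of rank one, and $\Delta$ is a direct sum of circuits.
\end{proof}

\begin{theorem}\label{thm:modular}
Let $k$ be infinite. A finite complemented modular lattice is integral over $k$ if and only if it is a product of lattices of rank at most two.
\end{theorem}

\begin{proof}
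By \cite[Chapter~IV]{Birkhoff}, such a lattice $L$ is a product of directly indecomposable factors. Each factor is a two-element chain or the lattice of flats of a projective geometry whose lines have at least three points.

Suppose that $L$ is integral and some factor has rank at least three. In this factor choose distinct lines $A$ and $B$ through a point $i$, and two further points $j,l\in A$. Put $T=B\setminus i$. Every element of $L$ above $i$ and $j$ is above $l$, and $l\notin T\cup\{i,j\}$. As $L$ is atomic, Lemma~\ref{lem:twins} applies and gives $\dim V_{T\cup i}=\dim V_{T\cup j}$.

The flats contained in $T\cup i=B$ are $\varnothing$, the points of $B$, and $B$ itself. The set $T\cup j$ contains no line, since such a line would share two points with $B$. So the two dimensions are $|B|+2$ and $|B|+1$, a contradiction.

Conversely, a lattice of rank two is the face lattice of a matroid of rank one. By Proposition~\ref{prop:construction}, after adjoining a variable, it carries an ASL contained in a rational function field. So does a two-element chain.

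Let $R$ and $R'$ be two such algebras, on $P$ and $P'$. Their Segre product $\bigoplus_dR_d\otimes R'_d$ is again contained in a rational function field. Its generators $x_a\otimes x'_{a'}$ satisfy \eqref{eq:straight} for $P\times P'$. Its standard monomials are the tensor products of standard monomials of equal degree, so they are linearly independent. Hence it is an ASL domain on $P\times P'$, and the claim follows by induction on the number of factors.
\end{proof}

\end{document}
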